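\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mf}{\mathfrak}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Brun}{\mathrm{Brun}}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries\sffamily Correlation Functions when $\beta$ is not 1, 2 or 4}
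\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the bulk limit of the $\beta$-ensembles has a
hyperpfaffian correlation kernel, of any order and size, if and only if
$\beta$ is 1, 2 or 4.  For every other $\beta>0$ there are infinitely
many $n$ for which the $n$th correlation function is not algebraic over
any finite collection of functions of fewer than $n$ variables.  In
particular, when $\beta=L^2$ with $L\geq3$, the circular and Gaussian
ensembles have no hyperpfaffian kernel whose order and size are
independent of the number of eigenvalues.
\end{abstract}

\noindent{\bf Keywords:} Random matrix theory, correlation function,
hyperpfaffian, $\Sine$ process, Selberg integral, Burau representation
\vspace{1cm}

A $\beta$-ensemble is a system of $N$ random points on the line whose
density is proportional to
\begin{equation}
\label{eq:density}
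|\Delta(\bs\lambda)|^\beta\prod_{i=1}^N w(\lambda_i),\qquad
\Delta(\bs\lambda)=\prod_{i<j}(\lambda_j-\lambda_i).
\end{equation}
Dyson's circular ensembles are the analogous systems on the unit
circle, with $w=1$.  For every $\beta>0$ the local statistics in the
bulk converge to a stationary point process called $\Sine$
\cite{VV,KS,Nakano}, and the limit is the same for a large class of
weights \cite{Shch}.  We normalize $\Sine$ to have density $1/2\pi$ and
write $\rho_n$ for its $n$th correlation function.

The three values $\beta=1,2,4$ are solvable in a strong sense.  Every
correlation function, at finite $N$ and in the limit, is a determinant
or a Pfaffian whose entries are values of a single kernel
\cite{Dyson,TW}.  Thus a few functions of two variables determine all
the $\rho_n$ by polynomial formulas.  It is natural to ask whether
anything of the kind happens for some other $\beta$.

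The best candidates have been the squares.  Luque and Thibon \cite{LT}
(for $L$ even) and Sinclair \cite{Sinclair} (for all $L$) wrote the
partition function at $\beta=L^2$ as a hyperpfaffian.  Sinclair also
treated $\beta=L^2+1$ for $L$ odd, and he suggested that the
correlation functions at square $\beta$ might be hyperpfaffians as
well.  What was missing was a substitute for the identity
$\det(\mathbf I+\mathbf{AB})=\det(\mathbf I+\mathbf{BA})$, which
produces the kernel in the classical cases.  For $L$ even, Sinclair and
Wells \cite{SW} have since expressed the correlation functions through
hyperpfaffians whose size grows with $N$, and Sinclair \cite{Hirota}
has derived bilinear identities for the partition functions.  Both
papers leave the existence of a kernel open; see also
\cite[\S7.3]{IZ}.

Here we settle the question for all $\beta>0$.  There is no
hyperpfaffian kernel unless $\beta$ is 1, 2 or 4, and the fault does not
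lie with the hyperpfaffian.  For any other $\beta$ there are infinitely
many $n$ for which no algebraic formula at all expresses $\rho_n$ in
terms of functions of fewer variables, even if those functions may be
chosen arbitrarily and anew for each $n$.

\section{Kernels, Grids and Braids}

We write $\ul n=\{1,2,\ldots,n\}$ and $\ii=\sqrt{-1}$.

\subsection{Hyperpfaffian Kernels}

Let $I$ be an open interval, $L$ an even integer and $d$ a multiple of
$L$.  A {\em kernel of order $L$ and size $d$} is an alternating
function $K:(I\times\ul d)^L\to\C$.  Given $\bx\in I^n$, list the pairs
$(x_i,j)$ with $i\in\ul n$ and $j\in\ul d$ as $\xi_1,\ldots,\xi_{nd}$,
in the lexicographic order of $(i,j)$, and set
\[
\alpha(\bx)=\sum_{\mf t:\ul L\nearrow\ul{nd}}
K(\xi_{\mf t(1)},\ldots,\xi_{\mf t(L)})\,
\be_{\mf t(1)}\wedge\cdots\wedge\be_{\mf t(L)}\in\Lambda^L\C^{nd},
\]
the sum being over increasing functions.  With $m=nd/L$, the
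hyperpfaffian is defined by
$\alpha^{\wedge m}/m!=\PF\alpha\cdot\be_1\wedge\cdots\wedge\be_{nd}$.
A point process has the {\em hyperpfaffian kernel} $K$ on $I$ if, for
every $n$, its $n$th correlation function is $\PF\alpha(\bx)$ almost
everywhere on $I^n$.  The case $L=d=2$ is that of Pfaffian processes,
and it includes the determinantal ones.

We will rule out a much wider class of formulas.  Let $\Phi$ be a
polynomial in $s+1$ variables.  We say that $f$ is {\em algebraic over}
the functions $g_1,\ldots,g_s$ {\em by means of} $\Phi$ if, at each
point $\bx$, the one-variable polynomial
$\Phi(\,\cdot\,,g_1(\bx),\ldots,g_s(\bx))$ is not zero and has $f(\bx)$
as a root.  If each $g_j$ is independent of at least one of
$x_1,\ldots,x_n$, we say that $f$ is {\em algebraic over functions of
fewer variables}.  No regularity is required of the $g_j$.  When $n>L$
the function $\PF\alpha(\bx)$ is of this kind, with $\Phi$ depending
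only on $n$, $L$ and $d$.  So are permanents, hafnians and
hyperdeterminants formed from kernels in fewer than $n$ variables, and
sums, products and quotients of all these.

\subsection{Grid Identities}

Let $f$ be a complex function on a product of sets
$X_1\times\cdots\times X_n$.  A {\em grid of side $r$} is an array of
points $x_{i,a}\in X_i$, where $i\in\ul n$ and $a\in\ul r$.  For
$\ba\in\ul r^{\,n}$ we put $\bx_{\ba}=(x_{1,a_1},\ldots,x_{n,a_n})$, and
we call $(f(\bx_{\ba}))_{\ba}\in\C^{r^n}$ the {\em table} of $f$ on the
grid.  A {\em grid identity} for $f$ is a nonzero polynomial which
vanishes on all its tables of some fixed side.  For instance,
$f(x,y)=g(x)h(y)$ satisfies $f_{11}f_{22}-f_{12}f_{21}=0$.  A function
is {\em constrained} if it has a grid identity.  A family of functions
of $n$ variables, possibly with different domains, is constrained if
its members have a common grid identity.

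Finite unions of constrained families are constrained, and permuting
the variables of a constrained function gives a constrained function.
A grid identity survives pointwise limits and substitutions
$x_i\mapsto\varphi_i(x_i)$.  If $f$ is holomorphic on a product of
domains, then an identity which holds on a small real or complex box
holds everywhere.

\begin{lemma}
\label{lem:grid}
The functions which are independent of at least one variable form a
constrained family.  If $\mathcal G$ is a constrained family and $\Phi$
is fixed, then the functions which are algebraic over members of
$\mathcal G$ by means of $\Phi$ form a constrained family.
\end{lemma}

\begin{proof}
For the first statement take $r=2$ and the product over $i$ of
$f_{1\ldots1}-f_{1\ldots2\ldots1}$, with the 2 in the $i$th place.

For the second, suppose $\mathcal G$ has an identity of side $r_0$, and
let $Y_r\subset\C^{r^n}$ be the Zariski closure of its tables of side
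$r$.  On some irreducible component of $Y_r$ there are $\dim Y_r$
algebraically independent coordinates.  The subset of $\ul r^{\,n}$
which indexes them contains no product of $n$ sets of size $r_0$,
because the identity holds on every subgrid.  By a theorem of Erd\H os
\cite{Erdos}, a subset of $\ul r^{\,n}$ with this property has $o(r^n)$
elements.  Fix $r$ with $s\dim Y_r<r^n$.  Consider the tuples in
$\C^{r^n}\times Y_r^s$ which satisfy, in each coordinate, the condition
defining algebraicity by means of $\Phi$.  They form a constructible
set with finite fibers over $Y_r^s$.  Its projection to $\C^{r^n}$ has
dimension less than $r^n$, and so lies in a hypersurface.
\end{proof}

In particular, sums and products of constrained functions are
constrained.  If $f$ is algebraic over functions of fewer variables
only almost everywhere on $I^n$, we may apply the lemma to one grid at
a time.  This gives an identity, depending only on $\Phi$ and $n$, which
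holds on almost every grid, and on every grid if $f$ is continuous.

\subsection{Braids}
\label{sec:braids}

We recall some standard facts \cite{Birman}.  Let
$\Conf_n\subset\C^n$ be the set of points with distinct coordinates.
Its fundamental group is the pure braid group, a normal subgroup of the
braid group $B_n=\langle\sigma_1,\ldots,\sigma_{n-1}\rangle$.  Let $N_i$
be the group of pure braids which become trivial when the $i$th strand
is deleted.  The $N_i$ are normal in the pure braid group and are
permuted transitively by conjugation in $B_n$.  Their intersection
$\Brun_n$ is the group of {\em Brunnian} braids; it is normal in $B_n$.

The fundamental group of the plane with $n$ punctures is free on
standard counterclockwise loops $g_1,\ldots,g_n$.  The braid $\sigma_k$
acts on it by $g_k\mapsto g_kg_{k+1}g_k^{-1}$ and $g_{k+1}\mapsto g_k$.
Given $q\neq0$, map this free group to $\C^n$ by
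\begin{equation}
\label{eq:cocycle}
\be(g_j)=\be_j,\qquad \be(gg')=\be(g)+q^{|g|}\be(g'),
\end{equation}
where $|g|$ is the sum of the exponents in $g$.  The action of $B_n$
descends to the {\em Burau representation}, in which $\sigma_k$ sends
$\be_k$ to $(1-q)\be_k+q\be_{k+1}$, sends $\be_{k+1}$ to $\be_k$, and
fixes the other $\be_j$.  With $\bs\delta_k=\be_k-\be_{k+1}$ we have
\begin{equation}
\label{eq:burau}
(\sigma_k-1)\bc=(c_{k+1}-qc_k)\bs\delta_k,\qquad
\sigma_k\bs\delta_k=-q\bs\delta_k,\qquad
\sigma_k^2=(1-q)\sigma_k+q.
\end{equation}
We will use the invariant subspace
$E=\{\bc\in\C^n:c_1+\cdots+c_n=0\}$.

\section{Statement of Results}

For $\beta>0$ other than 1, 2 and 4, we define
\[
\gamma=\begin{cases}\beta&\mbox{if $\beta$ is not an integer;}\\
4/\beta&\mbox{if $\beta$ is an integer,}\end{cases}
\]
so that $\gamma$ is never an integer.  We call an integer $n\geq4$ {\em
admissible} if $n\gamma\notin\Z$, if $n$ exceeds the denominator of
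$\gamma$ when $\gamma$ is rational, and if $n$ is even when $\beta$ is
an odd integer.  There are always infinitely many admissible $n$.  We
use the continuous version of $\rho_n$ (see
Section~\ref{sec:charpoly}).

\begin{thm}
\label{thm:1}
Suppose $\beta>0$ is not 1, 2 or 4, and $n$ is admissible.  Then, for
every open interval $I$, the function $\rho_n$ satisfies no grid
identity on $I^n$.  In particular, it is not algebraic over functions
of fewer variables, even almost everywhere on $I^n$.
\end{thm}

The classical formulas \cite{Dyson} show that $\Sine$ is Pfaffian for
the three excluded values, so we obtain a classification.

\begin{cor}
\label{cor:1}
For $\beta>0$ the following are equivalent.
\begin{enumerate}
\item $\beta$ is 1, 2 or 4;
\item $\Sine$ is a Pfaffian point process;
\item $\Sine$ has a hyperpfaffian kernel, of some order and size, on
  some interval;
\item for all large $n$, $\rho_n$ is algebraic over functions of fewer
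  variables.
\end{enumerate}
\end{cor}

The failure occurs early.  When $\beta$ is irrational every $n\geq4$ is
admissible, and $n=4$ is also admissible when $\beta=3$ or $6$.  The
first new values in \cite{Sinclair} are $\beta=9$, $10$ and $16$, and
for these we may take $n=10$, $6$ and $5$ respectively.  At $\beta=16$
the partition function is the hyperpfaffian of a 4-form, so one would
look for a kernel in four variables.  No such kernel gives even the
five-point function.

\subsection{For Circular and Hermitian Ensembles}

At finite $N$ the kernel should be allowed to depend on $N$ in any
way, while the shape of the formula stays fixed, as it does when
$\beta=1,2,4$.  For the circular ensemble we let $\rho_{n,N}$ be the
$n$th correlation function of the rescaled angles $N\theta_i$.  For the
ensemble (\ref{eq:density}) with a weight $w_N$, we let $\rho_{n,N}$ be
the $n$th correlation function of the points $a_N(\lambda_i-b_N)$, for
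some $a_N>0$ and $b_N\in\R$, and we assume that
\begin{enumerate}
\item[(i)] on each bounded interval, the functions
  $\log w_N(b_N+x/a_N)$ have a common Lipschitz constant for all large
  $N$;
\item[(ii)] for each $n$, the measures $\rho_{n,N}\,d\bx$ converge
  vaguely to $\rho_n\,d\bx$.
\end{enumerate}
Condition (ii) is bulk universality.  Both conditions hold in the bulk
of the Gaussian ensemble, by the convergence theorem of \cite{VV} and
the moment bounds of \cite[Theorem~1.1]{BMP}.  For other analytic
potentials see \cite{Shch}.

\begin{thm}
\label{thm:2}
Suppose $\beta>0$ is not 1, 2 or 4, and $n$ is admissible.  Consider
the circular ensembles, or Hermitian ensembles satisfying {\rm(i)} and
{\rm(ii)}, and fix an open interval $I$ and a polynomial $\Phi$.  Then,
for all large $N$, $\rho_{n,N}$ is not algebraic over functions of
fewer variables by means of $\Phi$, even almost everywhere on $I^n$.
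In particular, for each $L$ and $d$, only finitely many of these
ensembles have a hyperpfaffian kernel of order $L$ and size $d$.
\end{thm}

\section{A Remark on $\beta$ and $4/\beta$}

The numbers 1, 2 and 4 are exactly those for which $\beta$ and
$4/\beta$ are both integers, and this is how they arise in the proof.
The first exponent governs short distances, where $\rho_n$ behaves like
$|\Delta(\bx)|^\beta$.  The second governs long distances, where
Haldane's theory \cite{Haldane} predicts oscillating terms whose
amplitudes are products of powers of the $|x_i-x_j|^{4/\beta}$.  These
leading terms are products of functions of two variables, so they are
no obstacle to a formula, and we make no use of the prediction.
However, one additional charge moving among the $x_i$ produces an Euler
integral
\begin{equation}
\label{eq:euler}
\int h(t,\bx)\prod_{i=1}^n(t-x_i)^\gamma\,dt.
\end{equation}
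We show that a grid identity for $\rho_n$ would force one for such an
integral.  This is impossible.  A Brunnian braid does not change a
function which omits a variable, whereas the Brunnian braids carry
(\ref{eq:euler}) to infinitely many different functions.

Theorem~\ref{thm:1} is compatible with the known exact formulas, which
introduce a new function for each $n$.  Examples are Forrester's
generalized hypergeometric functions for even $\beta$
\cite{F92,Fbook} and the expectations of Assiotis and Najnudel for all
$\beta$ \cite{AN}.  The theorem says that the need for new functions
never ends.

Several ingredients of the proof are classical.  Monodromy is a
familiar obstruction to the existence of formulas \cite{Kh}, and the
monodromy of (\ref{eq:euler}) is well known \cite{DM}.  The passage
from $\beta$ to $4/\beta$ by Jack polynomials is a standard duality
\cite[Ch.~13]{Fbook}, \cite{Mats}, and the manipulation of nested
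contours in Section~\ref{sec:even} comes from conformal field theory
\cite{FW}.

\section{The Proof of Theorem~\ref{thm:1}}

Throughout, $n$ is admissible unless we say otherwise, and
$q=e^{2\pi\ii\gamma}$.  Thus $q\neq1$ and $q^n\neq1$.  After two
preliminary subsections we divide the proof into three cases.

\subsection{Euler Integrals}

Let $h(t,\bx)$ be a single-valued holomorphic function on
$\Conf_{n+1}$.  Fix $\bx^0\in\Conf_n$, a distant base point $t_0$,
standard loops $g_1,\ldots,g_n$ based at $t_0$, and a branch of the
integrand at $t_0$.  For $\bx$ near $\bx^0$ and $\bc\in E$ we set
\[
u_j(\bx)=\int_{g_j}h(t,\bx)\prod_{i=1}^n(t-x_i)^\gamma\,dt,\qquad
u_{\bc}=\sum_{j=1}^nc_ju_j.
\]
Moving $t_0$ adds the same function to each $u_j$, and so does not
change $u_{\bc}$.  Hence $u_{\bc}$ continues analytically along every
path in $\Conf_n$, the loops being carried along with the points.
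Integrals over products of loops obey the rule (\ref{eq:cocycle}).
Therefore continuation along pure braids acts on the $u_{\bc}$ through
the Burau representation on $\bc$.

\begin{prop}
\label{prop:euler}
If $u_{\bc}$ is not identically zero for some $\bc\in E$, then no
$u_{\bc}$ with $\bc\neq0$ is constrained on a polydisc about $\bx^0$.
\end{prop}

\begin{proof}
We first check that $E$ is irreducible.  By (\ref{eq:burau}), a vector
fixed by every $\sigma_k$ is a multiple of $(1,q,\ldots,q^{n-1})$,
which is not in $E$.  So a nonzero invariant subspace of $E$ contains
some $\bs\delta_k$, and applying $\sigma_{k\pm1}-1$ repeatedly shows
that it contains all of them.  Since $q\neq1$, each $\sigma_k$ is a
linear combination of $1$ and $\sigma_k^2$.  Thus $E$ is irreducible
under the pure braid group too, and the nonzero map
$\bc\mapsto u_{\bc}$ is injective.

Let $G$ be the image of $\Brun_n$ in $GL(E)$.  Suppose that $f=u_{\bc}$
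is constrained for some $\bc\neq0$.  We will show in turn that $G$ is
finite, that it consists of scalars, and that it does not.

Regard the $f(\bx_{\ba})$ as germs of holomorphic functions of the $nr$
variables $x_{i,a}$, at a grid with distinct entries.  They are
algebraically dependent, so one of them is algebraic over the field
generated by the others.  After relabeling, it is
$f(x_{1,1},\ldots,x_{n,1})$.  Choose a topological disc which contains
$x_{1,1},\ldots,x_{n,1}$ and no other entry of the grid.  Any Brunnian
braid can be performed by these $n$ points inside the disc while the
other entries stand still.  If $\ba\neq(1,\ldots,1)$, then $\bx_{\ba}$
omits at least one of the moving points, so it traces a null-homotopic
loop in $\Conf_n$ and $f(\bx_{\ba})$ is unchanged.  All Brunnian
continuations of $f$ are therefore roots of one nonzero polynomial, and
$\bc$ has a finite orbit under $G$.  The vectors with finite orbit form
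a subspace of $E$, which is invariant under $B_n$ because $\Brun_n$ is
normal.  It is all of $E$, and so $G$ is finite.

Next we find an operator $T$ in the image of $B_n$ such that $T^m-1$
has rank one on $E$ for every $m\geq1$.  If $\gamma$ is irrational,
$T=\sigma_1$ will do.  Otherwise $q$ has order $d$, where $2\leq d<n$,
and we take the full twist on the first $d$ strands.  It conjugates
$g_1,\ldots,g_d$ by $g_1\cdots g_d$ and fixes the other loops, so
(\ref{eq:cocycle}) gives
\[
T\bc=\bc+(1-q)(c_1+\cdots+c_d)(\be_1+q\be_2+\cdots+q^{d-1}\be_d).
\]
Here $T-1$ has rank one on $E$ and $(T-1)^2=0$, as required.  Now some
power $T^m$ commutes with the finite normal subgroup $G$, and the image
of $T^m-1$ is a line preserved by $G$.  The common eigenspaces of $G$
are permuted by $B_n$, so their direct sum is $E$.  Let $\mathbf v\neq0$
lie in one of them.  If $\sigma_k\mathbf v$ lay in another, then
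$\sigma_k^2\mathbf v=(1-q)\sigma_k\mathbf v+q\mathbf v$ would lie in
none, which is absurd.  So each eigenspace is invariant under $B_n$,
and $G$ consists of scalars.

Finally, the braids
$(\sigma_1\cdots\sigma_{j-1})\sigma_j(\sigma_1\cdots\sigma_{j-1})^{-1}$
generate $B_n$, and their squares lie in $N_1$.  By conjugation, for
each $i$ there is a set of conjugates $\tau$ of $\sigma_1$ which
generate $B_n$ and have $\tau^2\in N_i$.  By (\ref{eq:burau}) and
Schur's lemma, only scalars commute with all these $\tau^2$ on $E$.
Suppose that $b$ is a pure braid in $N_1\cap\cdots\cap N_{i-1}$ which
is not scalar on $E$; for $i=1$ we may take $b=\sigma_1^2$.  Choose
such a $\tau^2\in N_i$ which does not commute with $b$ on $E$.  Then
$b'=(b\tau^2b^{-1})\tau^{-2}$ lies in $N_1\cap\cdots\cap N_i$.  Each of
its two factors fixes a hyperplane, and $\dim E\geq3$, so $b'$ fixes a
nonzero vector.  As $b'$ is not the identity on $E$, it is not scalar.
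By induction $G$ contains an element which is not scalar, a
contradiction.
\end{proof}

\subsection{Characteristic Polynomials}
\label{sec:charpoly}

We approach $\Sine$ through the circular ensemble, with angles in
$(0,2\pi)$.  Let
\[
D(\bs\theta)=\prod_{l<l'}2\sin\frac{\theta_{l'}-\theta_l}2,\qquad
C_m=\frac1{m!}\int_{(0,2\pi)^m}|D(\bs\theta)|^\beta\,d\bs\theta,
\]
and let $\E_m$ be the average over the ensemble with $m$ angles.  For
$m\leq N$ we use the rescaled characteristic polynomial
\[
\chi(v)=\prod_{l=1}^m2\sin\frac{\theta_l-v/N}2,\qquad v\in\C,
\]
so that
\begin{equation}
\label{eq:rhoN}
\rho_{n,N}(\bx)=\frac{C_{N-n}}{N^nC_N}\,|D(\bx/N)|^\beta\,
\E_{N-n}\prod_{i=1}^n|\chi(x_i)|^\beta.
\end{equation}
The Morris integral \cite[Ch.~4]{Fbook} gives
$m!\,C_m=(2\pi)^m\Gamma(1+m\beta/2)/\Gamma(1+\beta/2)^m$ and, for
$s>0$,
\begin{equation}
\label{eq:morris}
\mu_m(s):=\E_m|\chi(0)|^s=\prod_{l=0}^{m-1}
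\frac{\Gamma(1+l\beta/2)\Gamma(1+s+l\beta/2)}{\Gamma(1+s/2+l\beta/2)^2}
\sim c(s)\,m^{s^2/2\beta},
\end{equation}
with $c(s)>0$.  It follows that for each $j\geq1$ there is $c_j>0$ with
\begin{equation}
\label{eq:norm}
\frac{C_{N-j}}{N^jC_N}\,\mu_{N-j}(j\beta)\sim c_jN^{\beta j(j-1)/2}.
\end{equation}
Writing $\|f\|_A=\sup_{|v|\leq A}|f(v)|$, we also have
\begin{equation}
\label{eq:sup}
\E_m\|\chi\|_A^s\leq C(A,s)\,\mu_m(s).
\end{equation}
To see this (compare \cite{AN}), let $p(z)=\prod_l(z-e^{\ii\theta_l})$.
The function $\E_m|p(z)|^s$ is radial and subharmonic, so it is at most
$\mu_m(s)$ on the unit disc.  Since
$|\chi(v)|=e^{m\im v/2N}|p(e^{\ii v/N})|$ and
$\chi(\bar v)=\overline{\chi(v)}$, we get
$\E_m|\chi(v)|^s\leq e^{s|\im v|/2}\mu_m(s)$ for all $v$.  Then
(\ref{eq:sup}) follows from the sub-mean value inequality for
$|\chi|^s$.

Let $\mathcal B$ be the set of holomorphic functions on $|v|<A$ which
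are bounded by 1, are real on the real axis, and either vanish
identically or have only real zeros.  By the theorems of Montel and
Hurwitz, $\mathcal B$ is compact under locally uniform convergence.
For any $n\geq1$, put $s=n\beta$ and define a measure $\nu_N$ on
$\mathcal B$ by
\[
\int\Theta\,d\nu_N=\frac{\E_{N-n}\big[\|\chi\|_A^s\,
\Theta(\chi/\|\chi\|_A)\big]}{\mu_{N-n}(s)}.
\]
These measures have bounded mass by (\ref{eq:sup}).  If $\nu$ is a weak
limit along a subsequence, then (\ref{eq:rhoN}) and (\ref{eq:norm})
show that along this subsequence $\rho_{n,N}$ converges locally
uniformly on $(-A,A)^n$ to
\begin{equation}
\label{eq:F}
c_n|\Delta(\bx)|^\beta F(\bx),\qquad
F(\bx)=\int_{\mathcal B}\prod_{i=1}^n|f(x_i)|^\beta\,d\nu(f).
\end{equation}
The rescaled ensembles converge in law to $\Sine$ \cite{KS,Nakano}, and
their correlation functions of each order are locally bounded,
uniformly in $N$.  Hence the limit (\ref{eq:F}) is $\rho_n$.  In
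particular $\rho_n$ is continuous, and $\rho_{n,N}\to\rho_n$ locally
uniformly.

\subsection{Case: $\beta$ not an integer}

Here $\gamma=\beta$, and $s=n\beta$ is not an integer.  Let $k_0$ be
the integer with $s<k_0<s+1$.  Define polynomials $p_k$ by
$\prod_i(1-x_iz)^\beta=\sum_kp_k(\bx)z^k$, and set
\begin{equation}
\label{eq:J}
J(\bx)=\int_\R\bigg\{\prod_{i=1}^n|\tau-x_i|^\beta-
|\tau|^s\sum_{k=0}^{k_0}p_k(\bx)\tau^{-k}\bigg\}\,d\tau.
\end{equation}
The integral converges absolutely at $0$ and at $\infty$.  We show that
$J$ is the first term in the expansion of $F$ which is not a
polynomial.  For $n\beta<1$ this is due to Fang \cite{Fang}, who used a
different method.

\begin{lemma}
\label{lem:short}
There are a constant $c>0$ and a polynomial $F_0$ of degree at most
$k_0$ such that, for each $\bx\in[-1,1]^n$,
\[
F(\varepsilon\bx)=F_0(\varepsilon\bx)+c\,\varepsilon^{s+1}J(\bx)
+o(\varepsilon^{s+1})\qquad\mbox{as }\varepsilon\downarrow0.
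\]
\end{lemma}

\begin{proof}
Take $A=10$, and let $\varphi\geq0$ be continuous, supported in
$[-1,1]$, with integral 1.  Since $\Sine$ is stationary,
\begin{equation}
\label{eq:average}
F(\varepsilon\bx)=\int_{\mathcal B}\int_\R\varphi(t)
\prod_{i=1}^n|f(t+\varepsilon x_i)|^\beta\,dt\,d\nu(f).
\end{equation}
Fix a nonzero $f\in\mathcal B$, and let $z(f)$ be its number of zeros
in $[-2,2]$.  Dividing by Blaschke factors for the disc $|v|<10$ gives
$\|f\|_4\leq(2/3)^{z(f)}$.  Hence
\begin{equation}
\label{eq:zeros}
(1+z(f))\|f\|_4^s\leq C\|f\|_4^{s/2}\leq C,
\end{equation}
where, here and below, $C$ is independent of $f$ and $\varepsilon$.

For $t\in[-1,1]$, let $d=d(t)$ be the smaller of 1 and the distance
from $t$ to the zeros of $f$.  We have $|f'|\leq\|f\|_4/2$ on
$|v|\leq2$, and so $|f|\leq\|f\|_4\,d$ on the disc $|v-t|<d$.  This
disc contains no zeros.  If $d>0$ and the sign is that of $f(t)$, the
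function $\prod_i(\pm f(t+x_i))^\beta$ is therefore holomorphic on the
polydisc $|x_i|<d$ and bounded there by $\|f\|_4^sd^s$.  Let
$a_k(t;\bx)$ be the part of its Taylor series which is homogeneous of
degree $k$.  By Cauchy's estimate,
\begin{equation}
\label{eq:cauchy}
|a_k(t;\bx)|\leq\|f\|_4^s\,d^{s-k}
\end{equation}
on the closed unit polydisc.  For $k\leq k_0$ we have $s-k>-1$, so by
(\ref{eq:zeros}) we may define the polynomial
\[
F_0(\bx)=\sum_{k=0}^{k_0}\int_{\mathcal B}\int_\R
\varphi(t)\,a_k(t;\bx)\,dt\,d\nu(f).
\]

Let $\mathcal R_\varepsilon(t)=\prod_i|f(t+\varepsilon x_i)|^\beta-
\sum_{k\leq k_0}\varepsilon^ka_k(t;\bx)$, with $\varepsilon<1/2$.  We
claim that
\begin{equation}
\label{eq:dominate}
|\mathcal R_\varepsilon(t)|\leq C\|f\|_4^s\,\varepsilon^s\,
b(d/\varepsilon),\qquad
b(\tau)=\min(\tau^{s-k_0},\tau^{s-k_0-1}).
\end{equation}
For $d\geq2\varepsilon$, sum (\ref{eq:cauchy}) over $k>k_0$.  For
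$d<2\varepsilon$, the product is at most $C\|f\|_4^s\varepsilon^s$, and
(\ref{eq:cauchy}) bounds each subtracted term.  The function $b$ is
integrable on $(0,\infty)$, and $b(1/\varepsilon)=o(\varepsilon)$.  It
follows from (\ref{eq:zeros}) and (\ref{eq:dominate}) that
$\varepsilon^{-s-1}\int\varphi\,\mathcal R_\varepsilon\,dt$ is bounded
uniformly in $f$ and $\varepsilon$, and that the set where $d=1$
contributes $o(1)$ to it.

On the set of $t$ with $d<1$ whose nearest zero is $u$, substitute
$t=u-\varepsilon\tau$.  As $\varepsilon\to0$ we have
$\varepsilon^{-1}f(u+\varepsilon v)\to f'(u)v$ locally uniformly.  Thus,
for $\tau\neq0$, the quantity
$\varepsilon^{-s}\mathcal R_\varepsilon(u-\varepsilon\tau)$ tends to
$|f'(u)|^s$ times the integrand in (\ref{eq:J}).  Dominated
convergence, first in $\tau$ and then in $f$, turns (\ref{eq:average})
into the stated expansion, with
\[
c=\int_{\mathcal B}\Theta\,d\nu,\qquad
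\Theta(f)=\sum_{f(u)=0}\varphi(u)|f'(u)|^s,\qquad\Theta(0)=0.
\]

It remains to show that $c>0$.  The functional $\Theta$ is continuous
on $\mathcal B$, by Hurwitz's theorem at $f\neq0$ and by
(\ref{eq:zeros}) at $f=0$.  It is homogeneous of degree $s$.  Singling
out one of the $m=N-n$ angles and using rotation invariance, we find
\[
\int_{\mathcal B}\Theta\,d\nu_N=\frac m{2\pi N}\cdot
\frac{\mu_{m-1}(s+\beta)}{N^s\,\mu_{m-1}(\beta)\,\mu_m(s)}.
\]
By (\ref{eq:morris}) this has a positive limit, because
$(s+\beta)^2-\beta^2-s^2=2\beta s$.
\end{proof}

Suppose now that $\rho_n$ is constrained on $I^n$.  By stationarity we
may assume that $0\in I$.  Let $\bx$ range over a small box on which
$-1<x_1<\cdots<x_n<1$.  For small $\varepsilon$ the functions
$\rho_n(\varepsilon\bx)$ have a common grid identity.  Moreover,
$\varepsilon^{-s-1}(F(\varepsilon\bx)-F_0(\varepsilon\bx))$ is given by
a fixed polynomial in $\rho_n(\varepsilon\bx)$, the
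$|x_i-x_j|^{-\beta}$, the $x_i$ and some constant functions.  By
Lemma~\ref{lem:grid} these functions have a common identity, and by
Lemma~\ref{lem:short} it follows that $J$ is constrained.

To identify $J$, let $J_k$ be the integral of $\prod_i|t-x_i|^\beta$
over $[x_k,x_{k+1}]$, for $0<k<n$.  For large $T$, the integrals over
$[-T,x_1]$ and $[x_n,T]$ are constants, which we call $J_0$ and $J_n$,
plus series in the powers $T^{s+1-k}$.  None of these exponents is
zero, and so $J=J_0+\cdots+J_n$.  Apply Cauchy's theorem to
$\prod_i(t-x_i)^\beta$ on the upper half of the disc $|t|\leq T$.  The
arc contributes no constant term, and we obtain
$\sum_{k=0}^ne^{\pi\ii\beta(n-k)}J_k=0$.  Multiplying by
$e^{-\pi\ii s/2}$ and taking real parts determines $J_0+J_n$.  The
result is
\begin{align*}
J&=\sum_{k=1}^{n-1}\bigg(1-\frac{\cos(\pi s/2-\pi\beta k)}
{\cos(\pi s/2)}\bigg)J_k\\
&=-\frac2{\cos(\pi s/2)}\sum_{k=1}^{n-1}
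\sin\frac{\pi\beta k}2\,\sin\frac{\pi\beta(n-k)}2\,J_k.
\end{align*}
Since $\beta\notin\Z$, the coefficients of $J_1$ and $J_2$ are not both
zero.  Now take $h=1$ in Proposition~\ref{prop:euler}, with $t_0$ in
the upper half-plane.  Then
$u_{k+1}-u_k=(1-q)e^{\pi\ii\beta(n-k)}J_k$, which is not zero.  So
$J=u_{\bc}$ for a nonzero $\bc\in E$, and the proposition says that $J$
is not constrained.  This contradiction proves the theorem in this
case.

\subsection{Case: $\beta$ even}
\label{sec:even}

When $\beta$ is an integer we may drop the absolute values in
(\ref{eq:rhoN}).  This defines, for each $j\geq1$, the entire function
\begin{equation}
\label{eq:G}
G_{j,N}(\mathbf v)=\frac{C_{N-j}}{N^jC_N}\,D(\mathbf v/N)^\beta\,
\E_{N-j}\prod_{i=1}^j\chi(v_i)^\beta,\qquad\mathbf v\in\C^j.
\end{equation}
By (\ref{eq:norm}) and (\ref{eq:sup}) it is locally bounded, uniformly
in $N$.  For $\beta$ even we have $G_{n,N}=\rho_{n,N}$ on $\R^n$, so
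this case of the theorem follows from the next proposition.  We state
it for both parities, as we will need it again.

\begin{prop}
\label{prop:signed}
If $\beta$ is a positive integer other than 1, 2 and 4, and $n$ is
admissible, then $G_{n,N}$ converges locally uniformly to an entire
function $G_n$ which is not constrained.
\end{prop}

Here $\gamma=4/\beta$ and $n\beta$ is even.  We will write $G_n$ as a
contour integral, split the integral into pieces, and recombine the
pieces into an Euler integral.

Call a curve {\em rising} if its imaginary part is nondecreasing.  For
a rising curve $W$, let $W^{(M)}$ be the set of
$\mathbf t=(t_1,\ldots,t_M)$ whose coordinates lie on $W$ in order.  We
define $\Delta(\mathbf t)^\gamma$ on it by taking
$\arg(t_b-t_a)\in[0,\pi]$ for $a<b$.  For $\bx\in\C^n$ we set
\begin{equation}
\label{eq:H}
H_{n,M}(\bx)=\int_{W^{(M)}}\Delta(\mathbf t)^\gamma\prod_{a=1}^M
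\bigg\{e^{t_a}\prod_{i=1}^n(t_a-x_i)^{-2}\bigg\}\,d\mathbf t,
\end{equation}
where $W=\{A-|y|+\ii y:y\in\R\}$ and $A$ is so large that the $x_i$ lie
to the left of $W$.  The integrand is a holomorphic form of top degree
which vanishes on the faces $t_a=t_{a+1}$.  By Stokes' theorem we may
therefore deform $W$ through rising curves which avoid the poles and
whose ends run off to the left.  In particular $H_{n,M}$ is independent
of $A$, and it is entire.

Let $P_\lambda$ and $Q_\lambda$ be the Jack polynomials with parameter
$\alpha=\beta/2$, in the normalizations of \cite[VI.10]{Mac}.  They are
positive multiples of one another.

\begin{lemma}
\label{lem:jack}
Let $n\geq1$ be arbitrary and $1\leq M\leq n\beta$.  Let $\mathbf w$ be
the list of length $n\beta$ in which each $e^{x_i/N}$ is repeated
$\beta$ times.  Then $H_{n,M}(\mathbf 0)\neq0$, and locally uniformly
on $\C^n$,
\[
\lim_{N\to\infty}\frac{P_{(N^M)}(\mathbf w)}{P_{(N^M)}(1,\ldots,1)}
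=\frac{H_{n,M}(\bx)}{H_{n,M}(\mathbf 0)}.
\]
\end{lemma}

\begin{proof}
We use three facts from \cite[VI.10]{Mac}.  The first is the Cauchy
identity
\[
\prod_{j,a}(1-w_j/\zeta_a)^{-1/\alpha}=\sum_\lambda
Q_\lambda(\mathbf w)P_\lambda(1/\zeta_1,\ldots,1/\zeta_M).
\]
The second is the orthogonality of the $P_\lambda$ on the torus with
weight $|\Delta(\bs\zeta)|^{2/\alpha}$.  The third is the evaluation at
$(1,\ldots,1)$, which gives
\begin{equation}
\label{eq:eval}
Q_{(N^M)}(1,\ldots,1)=\prod_{l=0}^{M-1}\prod_{a=0}^{N-1}
\frac{n\beta-l+\alpha a}{l+\alpha+\alpha a}\sim cN^\kappa,\qquad
\kappa=2nM-\gamma\binom M2-M,
\end{equation}
with $c>0$.  In $M$ variables, $P_{(N^M)}(\bs\zeta)=\prod_a\zeta_a^N$.
Multiply the Cauchy identity by this polynomial and by the weight,
integrate over $|\zeta_a|=e^{A/N}$, and put $\zeta_a=e^{t_a/N}$.  We
find that $Q_{(N^M)}(\mathbf w)$ is a nonzero constant, independent of
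$N$ and $\bx$, times
\[
N^{-M}\int\prod_{a<b}\Big(-2\ii\sinh\frac{t_b-t_a}{2N}\Big)^\gamma
\prod_{a=1}^M\bigg\{e^{t_a}\prod_{i=1}^n
\big(1-e^{(x_i-t_a)/N}\big)^{-2}\bigg\}\,d\mathbf t,
\]
where the $t_a$ lie in order on the segment $A+\ii y$, $|y|\leq\pi N$.

The quantities raised to the power $\gamma$ have positive real part
when $0<\im(t_b-t_a)<2\pi N$, and the integrand is unchanged by
$\mathbf t\mapsto(t_2,\ldots,t_M,t_1+2\pi\ii N)$.  So we may regard the
segment as a closed curve on the cylinder $\C/2\pi\ii N\Z$ and deform
it to $A-|y|+\ii y$, $|y|\leq\pi N$.  On the new curve,
$N|1-e^{(x_i-t)/N}|$ is bounded below and
$N|\sinh((t_b-t_a)/2N)|\leq C|t_b-t_a|$, uniformly for large $N$ and
for $\bx$ in a compact set to the left of $W$.  By dominated
convergence, $N^{-\kappa}Q_{(N^M)}(\mathbf w)$ tends to a nonzero
constant times $H_{n,M}(\bx)$.  Comparison with (\ref{eq:eval}) proves
both claims.
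\end{proof}

From now on $M=n\beta/2$ and $H=H_{n,M}$.  Let $m=N-n$, and let
$\mathbf w$ consist of the $e^{\ii v_i/N}$, each repeated $\beta$
times.  Then
\[
\prod_{i=1}^n\chi(v_i)^\beta=\pm e^{-\ii\beta m(v_1+\cdots+v_n)/2N}
\prod_{l=1}^m\bigg\{e^{\ii M\theta_l}\prod_{j=1}^{n\beta}
(1-w_je^{-\ii\theta_l})\bigg\}.
\]
The dual Cauchy identity expands the double product of the
$1-w_je^{-\ii\theta_l}$ as a sum of terms $P_\lambda(-\mathbf w)$ times
the Jack polynomial in the $e^{-\ii\theta_l}$ with parameter $1/\alpha$
and conjugate partition.  The latter polynomials are orthogonal under
$\E_m$, so only $\lambda=(m^M)$ survives averaging.  By
Lemma~\ref{lem:jack} and (\ref{eq:norm}), $G_{n,N}$ converges locally
uniformly to
\begin{equation}
\label{eq:GH}
G_n(\mathbf v)=c_n\,\Delta(\mathbf v)^\beta\,
e^{-\ii\beta(v_1+\cdots+v_n)/2}\,H(\ii\mathbf v)/H(\mathbf 0).
\end{equation}
By Lemma~\ref{lem:grid}, it is enough to show that $H$ is not
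constrained.

Let $\Omega=\{\bx:\im x_1<\cdots<\im x_n\}$.  For $\bx\in\Omega$ and
small $\eta>0$, let $\Gamma_j(\eta)$ be the rising curve which bounds
the half-strip
\[
\re(t-x_j)<\eta,\qquad|\im(t-x_j)|<\eta.
\]
Pushing $W$ to the left between the poles turns it into
$\Gamma_1(\eta),\ldots,\Gamma_n(\eta)$, traversed in this order.  Hence
\[
H=\sum_{k_1+\cdots+k_n=M}S_{\bk}\qquad\mbox{on }\Omega,
\]
where $S_{\bk}$ is the integral (\ref{eq:H}) taken over
$\Gamma_1(\eta)^{(k_1)}\times\cdots\times\Gamma_n(\eta)^{(k_n)}$.  Each
$S_{\bk}$ is holomorphic on $\Omega$ and independent of $\eta$.

\begin{lemma}
\label{lem:pieces}
The functions $S_{\bk}$ have the following properties.
\begin{enumerate}
\item If $1\leq k_j\leq\beta$ for all $j$, then $S_{\bk}$ is not
  identically zero.
\item Those $S_{\bk}$ which are not identically zero are linearly
  independent.
\item If $H$ is constrained, then each $S_{\bk}$ is constrained on
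  every polydisc in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $S_{\bk}(\lambda\bx)$ take $\eta=1$ and translate the variables on
the $j$th curve by $\lambda x_j$.  As $\lambda\to+\infty$, dominated
convergence gives
\[
S_{\bk}(\lambda\bx)=e^{\lambda\bk\cdot\bx}
\prod_{i<j}\big(\lambda(x_j-x_i)\big)^{\gamma k_ik_j-2k_i-2k_j}
\bigg\{\prod_{j=1}^nH_{1,k_j}(0)+o(1)\bigg\}.
\]
So the first claim follows from Lemma~\ref{lem:jack}.

Call a function of $\lambda$ {\em moderate} if it is holomorphic for
$\re\lambda>0$ and has at most polynomial growth on $\re\lambda\geq1$.
Rescaling the variables, we have for $\lambda>0$
\[
S_{\bk}(\lambda\bx)=\lambda^{-\kappa}\int\Delta(\mathbf t)^\gamma
\prod_{a=1}^M\bigg\{e^{\lambda t_a}\prod_{i=1}^n(t_a-x_i)^{-2}\bigg\}
\,d\mathbf t,
\]
with the curves belonging to $\bx$.  The right side is holomorphic for
$\re\lambda>0$.  When $\re\lambda\geq1$, take $\eta$ to be a small
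multiple of $1/|\lambda|$.  Then
$|e^{\lambda(t-x_j)}|\leq Ce^{\re(t-x_j)}$ and $|t-x_i|\geq\eta$ on
$\Gamma_j(\eta)$.  Thus $S_{\bk}(\lambda\bx)$ is
$e^{\lambda\bk\cdot\bx}$ times a moderate function.

Such terms cannot cancel.  Indeed, suppose that a finite sum
$\sum_je^{\lambda z_j}h_j(\lambda)$ vanishes for $\lambda>0$, where the
$h_j$ are moderate and not identically zero, and
$\im z_1<\im z_2<\cdots$.  Then the sum vanishes on the line
$\lambda=1+\ii y$, so $h_1(1+\ii y)$ decays exponentially as
$y\to+\infty$.  This is impossible, because a nonzero bounded
holomorphic function $h$ on the half-plane $\re\lambda\geq1$ has
$\int\log|h(1+\ii y)|\,(1+y^2)^{-1}dy>-\infty$, and $h_1$ divided by a
power of $\lambda$ is such a function.  The second claim follows, since
the numbers $\im\bk\cdot\bx$ are distinct for a dense set of $\bx$.

For the third, let $\Pi$ be a grid identity for $H$.  Take a grid in
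the polydisc whose entries have imaginary parts which are linearly
independent over $\mathbb Q$.  For $\lambda>0$,
\[
\Pi\bigg(\Big(\sum_{\bk}S_{\bk}(\lambda\bx_{\ba})\Big)_{\ba}\bigg)=0.
\]
Expand the left side into products of the $S_{\bk}(\lambda\bx_{\ba})$.
Each product is a moderate function times
$\exp(\lambda\sum m_{i,a}x_{i,a})$, where the array of integers
$(m_{i,a})$ is found by adding the exponents $\bk\cdot\bx_{\ba}$ of the
factors.  By the previous paragraph, the terms with a given array sum
to zero.  If we multiply every $S_{\bk}$ by
$\mathbf z^{\bk}=z_1^{k_1}\cdots z_n^{k_n}$, then all these terms are
multiplied by the same number $\prod_{i,a}z_i^{m_{i,a}}$.  Hence, for
each $\mathbf z\in\C^n$, the function
$\sum_{\bk}\mathbf z^{\bk}S_{\bk}$ satisfies $\Pi$ on a dense set of
grids, and therefore on all grids in the polydisc.  Each $S_{\bk}$ is a
linear combination of finitely many of these functions.
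\end{proof}

We now recombine the pieces.  Rename the $M$ variables of integration
\[
s_1,\ldots,s_n,\quad t,\quad y_1,\ldots,y_{M-n-1},
\]
in this order, and fix small $\eta''<\eta'<\eta$.  For $j=1,2$, let
$F_j(\bx)$ be the integral of the integrand in (\ref{eq:H}) over
\[
s_i\in\Gamma_i(\eta''),\qquad t\in\Gamma_j(\eta'),\qquad
\mathbf y\in W^{(M-n-1)},
\]
with the principal branch for every factor joining two different
curves.  No such factor meets its cut.  We evaluate $F_j$ in two ways.

First, push $W$ onto the curves $\Gamma_i(\eta)$ as before.  Suppose a
single variable $v$ runs over a curve just inside $\Gamma_i(\eta)$,
while $y_1,\ldots,y_{k-1}$ run in order over $\Gamma_i(\eta)$, and let
the inner curve tend to the outer one.  The principal branch of
$(y_a-v)^\gamma$ tends to $(y_a-v)^\gamma$ if $v$ precedes $y_a$, and to
$e^{-\pi\ii\gamma}(v-y_a)^\gamma$ if it follows $y_a$, the arguments
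now being in $[0,\pi]$.  Summing over the $k$ possible positions of $v$,
we get the integral over $\Gamma_i(\eta)^{(k)}$ multiplied by
\[
[k]=1+e^{-\pi\ii\gamma}+\cdots+e^{-\pi\ii\gamma(k-1)}.
\]
Apply this first to $t$ and then to each $s_i$.  The factors which join
variables near different $x_i$ differ from those in $S_{\bk}$ only by
constant phases.  With $[0]=0$, we obtain
\begin{equation}
\label{eq:Fj}
F_j=\sum_{\bk}\epsilon_{j,\bk}\,[k_j-1]\,[k_1][k_2]\cdots[k_n]\,
S_{\bk},\qquad|\epsilon_{j,\bk}|=1.
\end{equation}

Note that $[k]=0$ exactly when $2k/\beta$ is an integer.  Since
$\beta\geq3$ and $\beta\neq4$, none of $[1]$, $[2]$, $[\beta-2]$ and
$[\beta-1]$ is zero, and neither is $[\beta/2-1]$ when $\beta$ is even.
We build a particular $\bk$ as follows.  If $n$ is even, begin with the
entries $2,\beta-2$.  If $n$ is odd, so that $\beta$ is even, begin
with $2,\beta/2-1,\beta-1$.  Fill the remaining places with pairs
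$1,\beta-1$.  There is at least one such pair, so we can reorder the
entries to have $k_1=2$ and $k_2=1$.  The entries sum to $M$, and
$S_{\bk}$ is not identically zero.  It occurs in (\ref{eq:Fj}) for
$j=1$ but not for $j=2$.  By Lemma~\ref{lem:pieces}, $F_1$ is not a
constant multiple of $F_2$.

Second, integrate out the $s_i$.  Inside $\Gamma_i(\eta'')$ the
integrand is holomorphic in $s_i$ except for a double pole at $x_i$, so
these integrals are residues.  They give
\begin{equation}
\label{eq:residue}
F_j(\bx)=\Delta(\bx)^\gamma\int_{\Gamma_j(\eta')}h(t,\bx)
\prod_{i=1}^n(t-x_i)^\gamma\,dt,
\end{equation}
where
\begin{multline*}
h(t,\bx)=e^{t+x_1+\cdots+x_n}\int_{W^{(M-n-1)}}
R(\bx,t,\mathbf y)\,\Delta(\mathbf y)^\gamma\\
\times\prod_a\bigg\{e^{y_a}(y_a-t)^\gamma
\prod_{i=1}^n(y_a-x_i)^\gamma\bigg\}\,d\mathbf y,
\end{multline*}
and $R$ is a polynomial in the reciprocals of the differences
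$x_i-x_{i'}$, $t-x_i$ and $y_a-x_i$ which does not depend on $j$.  This
formula makes sense whenever $t$ and the $x_i$ are distinct and lie to
the left of $W$, and its value does not change when $W$ is moved to the
right.  So $h$ is single-valued and holomorphic on all of
$\Conf_{n+1}$.

The curves $\Gamma_j(\eta')$ are the limits of standard loops $g_j$ as
the base point $t_0$ tends to $-\infty$, and $h$ decays exponentially
in that direction.  The branches in (\ref{eq:residue}) differ from
those continued from $t_0$ by powers of $q$.  Since $u_1-u_2$ does not
depend on $t_0$, there are nonzero constants $\epsilon_1,\epsilon_2$
with
\[
u_1-u_2=\Delta(\bx)^{-\gamma}(\epsilon_1F_1-\epsilon_2F_2),
\]
and this function is not identically zero.  If $H$ were constrained,
then $u_1-u_2$ would be too, by (\ref{eq:Fj}), Lemma~\ref{lem:pieces}
and Lemma~\ref{lem:grid}.  This contradicts
Proposition~\ref{prop:euler}, and Proposition~\ref{prop:signed} is
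proved.

\subsection{Case: $\beta$ odd}

Now the absolute values in (\ref{eq:rhoN}) matter, and $\rho_n$ is
different from $G_n$.  We will show that the restriction of $\rho_n$ to
$0<x_1<\cdots<x_n$ extends to an entire function whose antisymmetric
part is $G_n$.  As in \cite{deB,LT,Sinclair}, the absolute values are
dealt with by antisymmetric algebra.  Recall that $n$ is even in this
case.

In $N$ variables, $D(\bs\theta)^\beta$ is an alternating Laurent
polynomial in the $e^{\ii\theta_l/2}$.  Put
$\psi(\theta)=\sum_{|k|\leq\beta N}e^{\ii k\theta/2}\be_k$, where the
$\be_k$ generate an exterior algebra.  There is a linear functional
$\ell$ on this algebra, zero except in degree $N$, such that
\[
\ell\big(\psi(\theta_1)\wedge\cdots\wedge\psi(\theta_N)\big)
=D(\bs\theta)^\beta.
\]
We omit the symbol $\wedge$ from now on, and we set
\[
\Psi(\theta)=\int_0^\theta\psi,\qquad
U(\theta)=\sum_{k\geq0}\ \int\limits_{0<\theta_1<\cdots<\theta_k<\theta}
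\psi(\theta_1)\cdots\psi(\theta_k)\,d\bs\theta.
\]
The sum is finite, $U$ is invertible, and $U'=U\psi$.  It follows that
$U(a)^{-1}U(b)$ is the corresponding sum for the interval $(a,b)$.

On ordered angles we have $|D|^\beta=D^\beta$.  Let
$0<x_1<\cdots<x_n<2\pi N$ and $\theta_i=x_i/N$.  Distributing the other
$N-n$ angles among the gaps between the $\theta_i$, we get
\[
N^nC_N\,\rho_{n,N}(\bx)=\ell\bigg(\prod_{i=1}^n
\Big\{U(\theta_i)\psi(\theta_i)U(\theta_i)^{-1}\Big\}\;U(2\pi)\bigg),
\]
with the factors in increasing order of $i$.  Elements of even degree
are central.  Thus, for a constant $\phi$ of degree one,
$(U\phi U^{-1})'=U(\psi\phi-\phi\psi)U^{-1}=2\psi\phi$, and so
$U\phi U^{-1}=\phi+2\Psi\phi$.  Therefore
\begin{equation}
\label{eq:odd}
\rho_{n,N}(\bx)=\frac1{N^nC_N}\,\ell\bigg(\prod_{i=1}^n
\Big\{\psi(\theta_i)+2\Psi(\theta_i)\psi(\theta_i)\Big\}\;U(2\pi)\bigg).
\end{equation}
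The right side is an entire function of $\bx$, which we call
$\widetilde\rho_{n,N}$.

On the other hand, (\ref{eq:G}) says that
\[
G_{j,N}(\mathbf v)=\frac1{N^jC_N}\,
\ell\big(\psi(v_1/N)\cdots\psi(v_j/N)\,U(2\pi)\big).
\]
Expand the product in (\ref{eq:odd}), and index the terms by the set
$T\subset\ul n$ of those $i$ for which the second summand is chosen.
The term for $T$ is $2^{|T|}$ times an integral of $G_{n+|T|,N}$, in
which a variable $v_i$ is inserted just before $x_i$ for each $i\in T$
and is integrated from $0$ to $x_i$.  Hence the $\widetilde\rho_{n,N}$
are locally bounded on $\C^n$, uniformly in $N$.  They converge on an
open subset of $\R^n$.  By Vitali's theorem they converge to an entire
function $\widetilde\rho_n$, which equals $\rho_n$ for
$0<x_1<\cdots<x_n$.

We antisymmetrize (\ref{eq:odd}) in $\bx$, using the fact that the
$\Psi(\theta_i)\psi(\theta_i)$ are central.  The term for $T=\emptyset$
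is $G_{n,N}$, which is already antisymmetric.  A term with $|T|\geq2$
is symmetric in two of the variables, so it contributes nothing.  The
term for $T=\{i\}$ is the term for $T=\{1\}$ evaluated at
$(x_i,x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n)$, so its contribution is
$(-1)^{i-1}$ times that of $T=\{1\}$.  These contributions cancel
because $n$ is even.  Letting $N\to\infty$,
\begin{equation}
\label{eq:alt}
\frac1{n!}\sum_{\sigma\in S_n}\sgn\sigma\;
\widetilde\rho_n(x_{\sigma(1)},\ldots,x_{\sigma(n)})=G_n(\bx).
\end{equation}

Suppose that $\rho_n$ is constrained on $I^n$.  By stationarity we may
assume that $I$ meets $(0,\infty)$.  Then $\widetilde\rho_n$ is
constrained on a real box, and hence on $\C^n$.  By (\ref{eq:alt}) and
Lemma~\ref{lem:grid}, so is $G_n$.  This contradicts
Proposition~\ref{prop:signed}, and the proof of Theorem~\ref{thm:1} is
complete.

\section{The Proof of Theorem~\ref{thm:2}}

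It is enough to show that $\rho_{n,N}\to\rho_n$ in
$L^1_{\mathrm{loc}}$.  Indeed, suppose that $\rho_{n,N}$ is almost
everywhere algebraic over functions of fewer variables, by means of
$\Phi$, for infinitely many $N$.  By Lemma~\ref{lem:grid}, these
$\rho_{n,N}$ satisfy a common identity on almost every grid in $I^n$.
A subsequence converges almost everywhere.  So $\rho_n$ satisfies the
identity on almost every grid, and by continuity on every grid,
contrary to Theorem~\ref{thm:1}.

For the circular ensembles the convergence was proved in
Section~\ref{sec:charpoly}.  For the Hermitian ensembles, in view of
(ii), we need only show that the sequence $\rho_{n,N}$ is precompact in
$L^1([-b,b]^n)$ for each $b>0$.  We work with the rescaled points, and
take $N$ large throughout.

Fix $\delta>0$.  By (ii), the moments of the number of points in a
bounded interval converge to those for $\Sine$.  For $\Sine$ the
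variance of this number grows only logarithmically with the length of
the interval \cite{NV}.  Hence we can choose $B>b+2$ so that each of
$[-B,-b-2]$ and $[b+2,B]$ is empty with probability less than $\delta$.
We then choose $k_1$ so that the number $k$ of points in $[-B,B]$
exceeds $k_1$ with probability less than $\delta$.

Condition on the points $y$ outside $[-B,B]$, which determine $k$.  The
points inside have density proportional to
\[
|\Delta(\bx)|^\beta\prod_{i=1}^ke^{-g_N(x_i)-V(x_i)},\qquad
V(x)=-\beta\sum_y\log|x-y|.
\]
Here $g_N(0)=0$, the $g_N$ have a common Lipschitz constant by (i), and
$V$ is convex on $(-B,B)$.

Suppose that $k\leq k_1$ and $V'(b)\geq A>0$.  Given all the others,
one of the $k$ points has density proportional to $p(x)e^{-V(x)}$,
where $p$ is $e^{-g_N}$ times at most $k_1$ factors $|x-x_l|^\beta$
with $x_l\in[-B,B]$.  Uniformly, $p$ is bounded above on $[-B,B]$ and
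its integral over $[b,b+1]$ is bounded below.  By convexity, every
value of $V$ on $[b+2,B)$ exceeds every value on $[b,b+1]$ by at least
$A$.  So $[b+2,B]$ is occupied with conditional probability at most
$Ce^{-A}$, where $C$ is independent of $N$ and $A$.  We fix $A$ so that
this is less than $1/2$.  Then the event that $k\leq k_1$ and
$V'(b)\geq A$ has probability at most $2\delta$.  The same argument
applies at $-b$.  Thus the event
\[
\mathcal E=\{k\leq k_1\mbox{ and }|V'|\leq A\mbox{ on }[-b,b]\}
\]
has probability at least $1-5\delta$.

Write $\rho_{n,N}$ as the sum of the contributions of $\mathcal E$ and
its complement.  By the Cauchy--Schwarz inequality and (ii), the second
has norm at most $C\sqrt\delta$ in $L^1([-b,b]^n)$, with $C$ depending
only on $b$, $n$ and $\beta$.  On $[-b,b]^n$ the first is a mixture, of
total mass at most $k_1^n$, of probability densities proportional to
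\[
|\Delta(\bx)|^\beta\prod_{i=1}^n
\bigg\{e^{-g(x_i)}\prod_l|x_i-z_l|^\beta\bigg\}.
\]
Here there are at most $k_1$ points $z_l\in[-B,B]$, and $g$ vanishes at
$0$ and has a Lipschitz constant bounded independently of $N$.  By the
Arzel\`a--Ascoli theorem these densities form a compact subset of
$L^1([-b,b]^n)$, and so the mixtures lie in a compact set as well.
Since $\delta$ is arbitrary, the sequence $\rho_{n,N}$ is totally
bounded, which proves the theorem.

\end{document}
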